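\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\scf}{SCF}
\DeclareMathOperator{\dcf}{DCF}
\DeclareMathOperator{\id}{id}
\newcommand{\be}{\mathcal{B}}
\newcommand{\C}{\mathfrak{C}}
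\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}

\begin{document}

\title[Imaginaries in fields with operators]{Imaginaries in fields with operators of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the imaginaries of differentially closed fields of positive characteristic and of separably closed fields of infinite imperfection degree. Both classifications come from one theorem about fields with $\be$-operators in the sense of Gogolok and Kowalski. If a theory of such fields eliminates quantifiers after adding the $\lambda$-functions, then each of its imaginaries is interdefinable with a finite-dimensional space of polynomials in the operators, taken up to a linear change of variables. In a separably closed field it follows that every imaginary is coded by the isomorphism class of a finite-dimensional commutative algebra, and for infinite imperfection degree we show that no finite set of sorts is enough. We also prove that the infinite fields interpretable in the two theories named above embed definably in the ambient field.
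\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is quotients of definable sets in fields with operators. An \textit{imaginary} is a class of a $\emptyset$-definable equivalence relation, and a theory \textit{eliminates imaginaries} if each of them is interdefinable with a tuple of elements. Cosets, canonical bases and codes of definable sets are all imaginaries, so after quantifier elimination this is the first thing one wants to know about a theory of fields. For the classical stable fields the picture is the following:
\begin{enumerate}
\item Algebraically closed fields, and differentially closed fields of characteristic zero, eliminate imaginaries (see \cite{Poizat}).
\item So do separably closed fields of finite imperfection degree, once a $p$-basis is named (see \cite{Delon}).
\item The theory $\scf_{p,\infty}$ of separably closed fields of infinite imperfection degree and the theory $\dcf_p$ of differentially closed fields of characteristic $p>0$ do not (see \cite{Delon}, \cite{MW} and \cite{Bartnick}).
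\end{enumerate}
When elimination fails, one looks for an explicit family of quotients which codes all the others. Haskell, Hrushovski and Macpherson found such a family for algebraically closed valued fields in \cite{HHM}. Pillay found one, up to interalgebraicity, for pairs of algebraically closed fields in \cite{PillayPairs}. As far as we know, none has been available for either theory in item (3). The literature works around this, typically by proving that types over algebraically closed sets of field elements are stationary (see \cite{Bartnick}, \cite{KLM} and \cite{PAC}).

The theory $\dcf_p$ is the simplest member of a large family. Gogolok and Kowalski introduced in \cite{GK} the \textit{$\be$-operators}, which include derivations, derivations of the Frobenius map and the free operators of \cite{BHKK}. In \cite{Gog} Gogolok obtains model companions $\be_\varphi\mathrm{CF}$ for many classes of fields with iterative $\be$-operators. Under a condition on $\be$ which holds for derivations, he proves that they eliminate quantifiers once the $p$-th root function is added. The imaginaries of these theories are not determined there.

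We classify the imaginaries of all these theories at once. The only hypothesis is quantifier elimination in the language with the operators and the $\lambda$-functions (Assumption \ref{ass}). For the two classical theories our main result (Theorem \ref{main}, see also Theorem \ref{algebras}) reads as follows.
\begin{quote}
In $\dcf_p$, every imaginary is interdefinable with a finite-dimensional space of differential polynomials, taken up to a linear change of variables.

In $\scf_{p,\infty}$, every imaginary is interdefinable with the isomorphism class of a finite-dimensional commutative algebra.
\end{quote}
The new sorts are introduced in Section \ref{sec: sorts}. The core of the argument is in Section \ref{sec: cocycles}. There we take independent models containing a given imaginary, and we show that everything two of them generate comes from a cocycle with values in a general linear group. The main theorem follows in Section \ref{sec: main}. In Section \ref{sec: apl} we apply it to concrete theories, identify the imaginaries of separably closed fields with flat cohomology classes, and show that infinitely many sorts are needed. We finish with a theorem on interpretable fields.

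\section{\texorpdfstring{Preliminaries on $\be$-fields}{Preliminaries on B-fields}}

Throughout, $k$ is a field of characteristic $p>0$ and rings are commutative.

\subsection{Operators and polynomials}
We recall the set-up of \cite{GK} and \cite[Section 2]{Gog}.

\begin{definition}
A \textbf{coordinate $k$-algebra scheme} is a ring scheme $\be$ over $k$ with additive group $\mathbb{G}_a^r$, together with natural ring homomorphisms $\iota\colon R\to\be(R)$ and $\pi\colon\be(R)\to R$, where $\pi$ is the first coordinate and $\pi\iota=\id$. A \textbf{$\be$-operator} on a $k$-algebra $R$ is a $k$-algebra homomorphism $\partial=(\partial_1,\dotsc,\partial_r)\colon R\to\be(R)$ with $\partial_1=\id$. We then call $R$ a \textbf{$\be$-ring}, or a \textbf{$\be$-field} if it is a field.
\end{definition}

We fix such a $\be$. For $k=\Fp$, the choice $\be(R)=R$ gives pure fields and the choice $\be(R)=R[\varepsilon]/(\varepsilon^2)$ gives differential fields.

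\begin{lemma}\label{subrings}
In a $\be$-field $K$, the ring generated by two $\be$-subrings is a $\be$-subring, and the fraction field of a $\be$-subring is a $\be$-subfield.
\end{lemma}
\begin{proof}
For a $k$-subalgebra $R\subseteq K$ the set $\partial^{-1}(\be(R))$ is a subring of $K$, which gives the first claim. Let $L$ be the fraction field of a $\be$-subring and let $x\neq0$ lie in this subring. The two maps $K\to K\otimes_LK$ induce ring homomorphisms $\be(K)\to\be(K\otimes_LK)$. They agree on $\partial(x)$, hence on its inverse $\partial(1/x)$. So every coordinate $c$ of $\partial(1/x)$ satisfies $c\otimes1=1\otimes c$, that is $c\in L$.
\end{proof}

Let $K$ be a $\be$-field and $X=(X_i)_i$ a tuple of variables. The ring $K\{X\}$ of \textbf{$\be$-polynomials} is the polynomial ring over $K$ in the symbols $\theta X_i$, where $\theta$ runs over the words in $\partial_2,\dotsc,\partial_r$. The \textbf{order} of a $\be$-polynomial is the maximal length of a word occurring in it. The rule $\theta X_i\mapsto(\theta X_i,\partial_2\theta X_i,\dotsc,\partial_r\theta X_i)$ extends $\partial$ to $K\{X\}$ and makes it the free $\be$-ring over $K$ on $X$. In particular we can substitute $\be$-polynomials into each other. If $X$ is a column of $n$ variables, then $\GL_n(K)$ acts on the $K$-algebra $K\{X\}$ by
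$$(h\cdot f)(X)=f(h^{-1}X).$$
On the subring $K[X]$ of \textbf{ordinary} polynomials this is the usual action.

\begin{remark}\label{locfin}
Let $f\in k\{X\}$ and let $Z$ be a matrix of new variables. Then $f(ZX)$ is an element of $k\{Z,X\}$. Therefore all the translates $h\cdot f$ lie in one finite-dimensional subspace of $K\{X\}$, and their coefficients are definable functions of $h$.
\end{remark}

\subsection{Closed subfields}
The language $\mathcal{L}_\be$ consists of the ring language, constants for $k$ and symbols for the $\partial_i$. The language $\mathcal{L}^\lambda_\be$ has in addition the multiplicative inverse and the \textbf{$\lambda$-functions} $\lambda_{n,i}$. In a field $K$ they are defined by
$$y=\sum_{i=1}^n\lambda_{n,i}(x_1,\dotsc,x_n,y)^p\,x_i$$
if the $x_i$ are linearly independent over $K^p$ and $y$ lies in their span, and they are zero otherwise. The $p$-th root function is $\lambda_{1,1}(1,y)$.

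\begin{assumption}\label{ass}
$T$ is a complete theory of infinite $\be$-fields which eliminates quantifiers in the language $\mathcal{L}_\be^\lambda$.
\end{assumption}

\textbf{This assumption is in force for the rest of the paper.} Examples are listed in Section \ref{sec: apl}. We work in a monster model $\C$ of $T$, and a \textbf{model} is a small elementary substructure of $\C$. The operators $\dcl$ and $\acl$ are computed in $\C^{\mathrm{eq}}$. We say that a model $M$ \textbf{contains} an imaginary $e$ if $e\in\dcl(M)$. In this case $M$ contains all of $\acl(e)$.

\begin{definition}
A $\be$-subfield $F\subseteq\C$ is \textbf{closed} if the extension $F\subseteq\C$ is separable, that is if $F$ and $\C^p$ are linearly disjoint over $F^p$.
\end{definition}

The closed subfields are exactly the $\mathcal{L}_\be^\lambda$-substructures, and on a closed subfield $F$ the $\lambda$-functions can be computed inside $F$. So by Assumption \ref{ass} every isomorphism of $\be$-fields between closed subfields is an elementary map.

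We use the standard facts on $p$-bases from \cite[\S26]{Mat}. Let $\Omega$ be the space of K\"ahler differentials of $\C$ over $\Fp$. Then $dx=0$ if and only if $x\in\C^p$, and a family in $\C$ is $p$-independent if and only if its differentials are linearly independent. An extension $F\subseteq\C$ is separable if and only if some (equivalently, every) $p$-basis of $F$ is $p$-independent in $\C$.

\begin{notation}
For a closed subfield $F$, let $\Omega_F$ be the $F$-span of $dF$ in $\Omega$, and let $D_F$ be its $\C$-span. By the above $D_F=\C\otimes_F\Omega_F$.
\end{notation}

The next lemma is close to the descriptions of independence in \cite{Srour} and \cite{Chat}.

\begin{lemma}\label{disjoint}
Let $M$ be a model and let $A,B\supseteq M$ be closed subfields.
\begin{enumerate}
\item If $D_A\cap D_B=D_M$, then the compositum $AB$ is closed, and the ring $R$ generated by $A$ and $B$ satisfies $R\cap\C^p=R^p$.
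\item If $\tp(B/A)$ is finitely satisfiable in $M$, then $A$ and $B$ are linearly disjoint over $M$, and $D_A\cap D_B=D_M$.
\item The type $\tp(A/M)$ has at most one extension to $B$ whose realizations $A'$ are linearly disjoint from $B$ over $M$ and have $A'B$ closed.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend a $p$-basis $\mu$ of $M$ to $p$-bases $\mu\alpha$ of $A$ and $\mu\beta$ of $B$. The equality $D_A\cap D_B=D_M$ says exactly that $\mu\alpha\beta$ is $p$-independent in $\C$.

(1) The monomials in $\mu\alpha\beta$ with exponents less than $p$ span $R$ over $R^p$, and they are linearly independent over $\C^p$. Hence $R\cap\C^p=R^p$. Moreover $\mu\alpha\beta$ is a $p$-basis of $AB$, which is a $\be$-subfield by Lemma \ref{subrings}. So $AB$ is closed.

(2) By finite satisfiability, elements of $A$ which are linearly dependent over $B$ are linearly dependent over $M$. Suppose that $\mu\alpha\beta$ is $p$-dependent. Since $\mu\beta$ is not, some $a\in\alpha$ lies in $\C^p(a',b)$ for finite tuples $a'$ from $\alpha\setminus\{a\}$ and $b$ from $B$. This is a first-order property of $b$ over $A$, so we may replace $b$ by a tuple from $M\subseteq\C^p(\mu)$. This contradicts the $p$-independence of $\mu\alpha$.

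(3) The field $A'B$ is the fraction field of $A'\otimes_MB$. The operator on it is a ring homomorphism, so it is determined by its restrictions to $A'$ and $B$. Now use Assumption \ref{ass}.
\end{proof}

\begin{cor}\label{stable}
The theory $T$ is stable. If $A,B$ are closed subfields containing a model $M$ and $A\ind_MB$ (forking independence), then all the conclusions of items (1) and (2) of Lemma \ref{disjoint} hold.
\end{cor}
\begin{proof}
Let $M\prec N$ be models and $a\in N$. Take an elementary substructure $(N_0,M_0)$ of the pair $(N,M)$, of size at most $|T|$ and with $a\in N_0$. Then $\tp(M/N_0)$ is finitely satisfiable in $M_0$. By Lemma \ref{disjoint}, $\tp(a/M)$ is determined by $M_0$ and $\tp(aN_0/M_0)$. So there are at most $|M|^{|T|}$ types over $M$, and $T$ is stable. In a stable theory, independence over a model is finite satisfiability.
\end{proof}

\begin{remark}
It matters that the base is a model. In $\dcf_p$, two independent solutions of $\partial x=1$ generate closed subfields over $\Fp^{\alg}$. Their compositum is not closed, because the difference of the solutions is a $p$-th power. Independence over other bases is described in \cite{KLM}. We will not need it.
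\end{remark}

\section{Orbit sorts}\label{sec: sorts}

A \textbf{linear system} in the variables $X=(X_1,\dotsc,X_n)$ is a finite-dimensional $\C$-subspace of $\C\{X\}$. A \textbf{matrix group} is a subgroup $G\leqslant\GL_n(\C)$ defined by polynomial equations over $\Fp$. The linear systems whose members have order and degree at most $d$ form a finite union of Grassmannians. By Remark \ref{locfin}, lying in the same $G$-orbit is a $\emptyset$-definable equivalence relation on this set. So the $G$-orbit of a linear system $V$ is an imaginary, and $\sigma\in\aut(\C)$ fixes it if and only if $\sigma(V)\in G\cdot V$.

\begin{definition}
The \textbf{orbit sort} $\mathbf{S}_{n,d}$ is the set of linear systems in $n$ variables, of order and degree at most $d$, modulo the relation of lying in the same $\GL_n(\C)$-orbit.
\end{definition}

\begin{example}
Let $T=\dcf_p$ and let $G$ be the group of substitutions $(X,Y)\mapsto(X+cY,Y)$. The coset $a+\C^{p^2}$ is interdefinable with the $G$-orbit of the line spanned by $X^{p^2}-aY^{p^2}$. The coset of $(a,b)$ modulo $\{(c^p,(\partial c)^p):c\in\C\}$ is interdefinable with the $G$-orbit of the span of
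$$X^p-aY^p,\qquad(\partial X)^p-bY^p,\qquad(\partial Y)^p.$$
\end{example}

Allowing other matrix groups, or finite sets of orbits, gives nothing new.

\begin{prop}\label{reduction}
Let $G$ be a matrix group. Every finite set of $G$-orbits of linear systems is interdefinable with an element of some $\mathbf{S}_{n,d}$, where $n\geqslant2$.
\end{prop}
\begin{proof}
Two imaginaries are interdefinable if the same automorphisms fix them. We make three reductions, each by a construction which commutes with $\aut(\C)$. We write $\langle X\rangle$ for the span of the entries of $X$.

\textit{From a finite set to one orbit.} Let $V_1,\dotsc,V_s\subseteq\C\{X\}$ represent the distinct orbits. Take copies $X^1,\dotsc,X^s$ of $X$ and new variables $Y_1,\dotsc,Y_s$. Let the $i$-th factor of $G^s$ act on $X^i$ and fix the other variables, and let the symmetric group permute the blocks $(X^i,Y_i)$. Together they generate a matrix group $G'$. The linear system $\sum_iY_i\,V_i(X^i)$ determines its summands. So two systems of this form lie in one $G'$-orbit if and only if the corresponding lists of $G$-orbits agree up to order.

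\textit{From a matrix group to a general linear group.} Consider the $G$-orbit of one system $V\subseteq\C\{X\}$, where $G\leqslant\GL_n(\C)$. Let $Z$ be an $n\times n$ matrix of variables with columns $Z^1=X,Z^2,\dotsc,Z^n$. Let $m$ bound the degrees of the equations of $G$, and let $J$ be the space of ordinary polynomials in $Z$ of degree at most $m$ which vanish on $G$. A linear substitution of the $n^2$ variables preserves all the spaces $\langle Z^j\rangle$ and $\langle Z^j-Z^1\rangle$ if and only if it has the form $Z\mapsto hZ$. Such a substitution preserves $J$ if and only if $h\in G$, as one sees by evaluating at the identity matrix. These auxiliary spaces are $\aut(\C)$-invariant. So the $G$-orbit of $V$ is interdefinable with the $\GL_{n^2}(\C)$-orbit of the list formed by them and by $V$.

\textit{From a list to one system.} Given a list $V_1,\dotsc,V_s\subseteq\C\{X\}$, take a new variable $Y$ and put
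$$V^+=\C\,(1+Y)+Y^2\langle X\rangle+\sum_{i=1}^sY^{3+i}V_i.$$
Let $W^+$ come in the same way from $W_1,\dotsc,W_s$, and let $h$ be a linear substitution of $(X,Y)$ taking $V^+$ to $W^+$. In both systems the ordinary polynomials of degree at most one form the line $\C\,(1+Y)$, so $h$ fixes $Y$. In both systems the ordinary homogeneous cubics form the space $Y^2\langle X\rangle$, so $h$ preserves $\langle X\rangle$. Comparing the coefficients of the powers of $Y$, we see that $h$ takes each $V_i$ to $W_i$. The converse is clear, so the orbit of the list is interdefinable with the orbit of $V^+$.
\end{proof}

\section{Cocycles}\label{sec: cocycles}

We fix an imaginary $e$ and put $E=\acl(e)$. Let $b_0$ enumerate a model $F_0$ containing $e$, and let $(b_i)_{i<\omega}$ be a Morley sequence in the stationary type $\tp(b_0/E)$. Each $b_i$ enumerates a model $F_i$ containing $E$. For a finite nonempty $S\subseteq\omega$, let $F_S$ be the smallest closed subfield containing $F_i$ for all $i\in S$. We write $\Omega_S$ and $D_S$ for $\Omega_{F_S}$ and $D_{F_S}$, and we abbreviate $F_{\{0,1\}}$ to $F_{01}$, and so on.

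If $S\cap S'=\{i\}$, then $F_S\ind_{F_i}F_{S'}$, because $F_i$ contains $E$. By Corollary \ref{stable} we have in this case:
\begin{equation}\label{basic}
F_S\text{ and }F_{S'}\text{ are linearly disjoint over }F_i,\quad F_SF_{S'}=F_{S\cup S'},\quad D_S\cap D_{S'}=D_i.
\end{equation}
The compositum $F_0F_1$, on the other hand, need not be closed. Our task is to describe what has to be added to it.

By stability, $(b_i)_i$ is an indiscernible set. For $z\in F_{01}$ and $i\neq j$, let $z_{ij}\in F_{ij}$ be the image of $z$ under any automorphism taking $(b_0,b_1)$ to $(b_i,b_j)$. We use the same notation for matrices over $F_{01}$ and for elements of $\Omega_{01}$. Any relation between such objects remains true after an injective renaming of the indices.

\begin{definition}
A \textbf{cocycle} is a matrix $g\in\GL_n(F_{01})$, for some $n$, such that $g_{02}=g_{01}g_{12}$.
\end{definition}

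For a cocycle we have $g_{il}=g_{ij}g_{jl}$ whenever $i,j,l$ are distinct, and therefore $g_{ji}=g_{ij}^{-1}$.

\begin{example}
Let $e=a_0+\C^p$ with $a_0\in F_0$, and let $a_1$ be the corresponding element of $F_1$. Then $\left(\begin{smallmatrix}1&(a_0-a_1)^{1/p}\\0&1\end{smallmatrix}\right)$ is a cocycle.
\end{example}

\subsection{Representative elements}
By \eqref{basic}, for any $z\in F_{01}$ the element $z_{02}$ lies in the compositum $F_{01}F_{12}$. We single out those $z$ for which no denominator is needed.

\begin{notation}
Let $R\cong F_{01}\otimes_{F_1}F_{12}$ be the ring generated by $F_{01}$ and $F_{12}$. We put
$$H=\{z\in F_{01}:z_{02}\in R\}$$
and we let $L$ be the fraction field of $H$.
\end{notation}

By Lemma \ref{subrings}, $H$ is a $\be$-subring and $L$ is a $\be$-subfield of $F_{01}$. Clearly $H$ contains $F_0$, $F_1$ and the entries of all cocycles. The next lemma adapts the classical argument which shows that representative functions on a group are matrix coefficients.

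\begin{lemma}\label{coefficients}
The ring $H$ is generated by $F_0$, $F_1$ and the entries of cocycles.
\end{lemma}
\begin{proof}
Let $0\neq z\in H$. Write $z_{02}=u_{01}v_{12}$, where $u$ is a row and $v$ is a column over $F_{01}$, of the least possible length $n$. Then the entries of $u_{01}$ are linearly independent over $F_1$, and so are the entries of $v_{12}$. Renaming the indices we get
$$u_{01}v_{13}=z_{03}=u_{02}v_{23}.$$
By \eqref{basic}, each of the four vectors in this formula has entries linearly independent over $F_{12}$. Since $F_{01}$ and $F_{123}$ are linearly disjoint over $F_1$, the fields $F_{012}=F_{01}F_{12}$ and $F_{123}$ are linearly disjoint over $F_{12}$. So we have two shortest presentations of one tensor in $F_{012}\otimes_{F_{12}}F_{123}$. They differ by a matrix in $\GL_n(F_{12})$, which we write as $g_{12}$:
$$v_{13}=g_{12}v_{23},\qquad u_{02}=u_{01}g_{12}.$$
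It follows that $g_{02}v_{23}=v_{03}=g_{01}g_{12}v_{23}$. The entries of $v_{23}$ are linearly independent over $F_{012}$ by \eqref{basic}, so $g$ is a cocycle.

Now $u_{01}g_{10}=u_{02}g_{20}$, so this row $x$ has entries in $F_{01}\cap F_{02}=F_0$. Similarly the column $y=g_{21}v_{12}=g_{20}v_{02}$ has entries in $F_2$. We obtain $z_{02}=xg_{01}g_{12}y=xg_{02}y$, and it remains to rename the index $2$ to $1$.
\end{proof}

\begin{lemma}\label{roots}
We have $L\cap\C^p=L^p$.
\end{lemma}
\begin{proof}
Let $c^p=x/y$ with $x,y\in H$. Then $c\in F_{01}$, since $F_{01}$ is closed. The element $z=cy$ satisfies $z^p=xy^{p-1}\in H$. So $z_{02}^p$ lies in $R\cap\C^p$, which is $R^p$ by Corollary \ref{stable}. Thus $z\in H$ and $c\in L$.
\end{proof}

\subsection{Invariant forms}
To pass from Lemma \ref{roots} to separability we need many derivations of $L$. They come from the Maurer--Cartan forms of cocycles.

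\begin{lemma}\label{forms}
There is a $\C$-linearly independent family in $\Omega$ whose $L$-span contains $dL$.
\end{lemma}
\begin{proof}
Let $F_{12}\Omega_{01}\subseteq D_{01}$ denote the $F_{12}$-span of $\Omega_{01}$, and put
$$\mathcal{M}=\{\rho\in\Omega_{01}:\rho_{02}-\rho_{12}\in F_{12}\Omega_{01}\}.$$
For $c\in F_1$ we have $c_{02}=c_{12}\in F_2$. Therefore $\mathcal{M}$ is an $F_1$-vector space containing $\Omega_1$. If $g$ is a cocycle, then differentiating $g_{02}=g_{01}g_{12}$ gives
$$g_{02}^{-1}dg_{02}-g_{12}^{-1}dg_{12}=g_{12}^{-1}\left(g_{01}^{-1}dg_{01}\right)g_{12},$$
so the entries of $g^{-1}dg$ belong to $\mathcal{M}$. By Lemma \ref{coefficients} it follows that $dL$ is contained in the $L$-span of $\mathcal{M}\cup\Omega_0$.

Let $(\omega^l)_l$ be an $F_0$-basis of $\Omega_0$. Let $(\rho^j)_j$ be a maximal family in $\mathcal{M}$ which is $\C$-linearly independent modulo $D_0$. The union of the two families is $\C$-linearly independent, and it suffices to show that its $L$-span contains any given $\rho\in\mathcal{M}$. All these forms lie in $\Omega_{01}$, so there is a finite expansion
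$$\rho=\sum_jc^j\rho^j+\sum_lz^l\omega^l,\qquad c^j,z^l\in F_{01}.$$

We show first that $c^j\in F_1$. Modulo $D_{01}$, which contains $D_0$ and $D_1$, we have
$$\sum_jc^j_{02}\rho^j_{12}\equiv\sum_jc^j_{02}\rho^j_{02}\equiv\rho_{02}\equiv\rho_{12}\equiv\sum_jc^j_{12}\rho^j_{12}.$$
So $\sum_j(c^j_{02}-c^j_{12})\rho^j_{12}$ lies in $D_{01}\cap D_{12}=D_1$. The $\rho^j_{12}$ are linearly independent modulo $D_1$, hence $c^j_{02}=c^j_{12}\in F_{02}\cap F_{12}=F_2$. This means that $c^j\in F_1$.

Subtracting $\sum_jc^j\rho^j\in\mathcal{M}$, we may now assume that $\rho=\sum_lz^l\omega^l$. Then $\rho_{12}$ is an $F_{12}$-linear combination of elements of $\Omega_1\subseteq\Omega_{01}$. Since $\rho\in\mathcal{M}$, we conclude that
$$\sum_lz^l_{02}\,\omega^l=\rho_{02}\in F_{12}\Omega_{01}.$$
Extend $(\omega^l)_l$ to an $F_{01}$-basis of $\Omega_{01}$. This basis is $\C$-linearly independent, and the elements of $F_{12}\Omega_{01}$ have coordinates in $R$ with respect to it. Thus $z^l_{02}\in R$, that is $z^l\in H$.
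\end{proof}

\begin{theorem}\label{generation}
The field $F_{01}$ is generated, as a pure field, by $F_0$, $F_1$ and the entries of cocycles.
\end{theorem}
\begin{proof}
By Lemma \ref{coefficients} we have to show that $L=F_{01}$. As $L$ is a $\be$-subfield of $F_{01}$ containing $F_0$ and $F_1$, it is enough to prove that $L$ is closed.

Suppose not. Take $c_1,\dotsc,c_n\in\C^p$ which are linearly independent over $L^p$ and dependent over $L$, with $n$ minimal. Write $\sum_ix_ic_i=0$ with $x_i\in L$ and $x_n=1$. Differentiating, we get $\sum_{i<n}c_i\,dx_i=0$. Expand each $dx_i$ in the family from Lemma \ref{forms}. Every coordinate gives an $L$-linear relation between $c_1,\dotsc,c_{n-1}$, which is trivial by minimality. So $dx_i=0$ for all $i$, and $x_i\in L\cap\C^p=L^p$ by Lemma \ref{roots}. This contradicts the choice of the $c_i$.
\end{proof}

\begin{remark}
By \eqref{basic}, $F_0$ and $F_{01}$ behave like the function fields of the objects and of the arrows of a groupoid. Theorem \ref{generation} says that this groupoid is linear. It is a birational counterpart of the fact that for a group scheme $G$ of finite type over a field, the kernel of $G\to\operatorname{Spec}\mathcal{O}(G)$ is smooth (see \cite[III, \S3, no.~8]{DG}). The general relation between groupoids and imaginaries is developed in \cite{HrGroupoids}.
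\end{remark}

\section{Elimination of imaginaries}\label{sec: main}

We keep the notation of Section \ref{sec: cocycles}. Let $\mathbf{g}$ be the tuple of all cocycles. Let $Z$ be a tuple of matrices of variables of the same shape as $\mathbf{g}$, and let $X$ be a tuple of variables of the same length as $b_0$. Let $\Gamma$ be the product of the groups $\GL_n(\C)$, with one factor of the right size for each cocycle. It acts on tuples by $h\cdot(z,x)=(hz,x)$. Hence it acts on global types in the variables $(Z,X)$ and on the ring $\C\{Z,X\}$.

For a global type $q(Z,X)$, let $I(q)\subseteq\C\{Z,X\}$ be the ideal of $\be$-polynomials vanishing on its realizations. Then $I(h\cdot q)=h\cdot I(q)$ for $h\in\Gamma$, and $I(\sigma q)=\sigma I(q)$ for $\sigma\in\aut(\C)$. We realize global types in a bigger monster model $\C^*$.

\begin{definition}
A global type is \textbf{closed} if for its realizations $c$ the field $\C(c)$ is a closed subfield of $\C^*$.
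\end{definition}

\begin{remark}\label{closed types}
The set of closed types in $(Z,X)$ is preserved by $\aut(\C)$. It is also preserved by $\Gamma$, since $\C(h\cdot c)=\C(c)$. Two closed types with the same ideal are equal: their realizations generate closed subfields which are isomorphic over $\C$ by a map matching the generators, and Assumption \ref{ass} applies.
\end{remark}

\begin{prop}\label{weak}
There are a matrix group $G$ and a $G$-orbit $o$ of a linear system such that $o\in\acl(e)$ and $e\in\dcl(o)$.
\end{prop}
\begin{proof}
Let $b_*$ realize the global non-forking extension of $\tp(b_0/E)$. The triple $(b_0,b_1,b_*)$ has the same type as $(b_0,b_1,b_2)$, so we may use $*$ as an index. For $i=0,1$ put
$$q_i=\tp(\mathbf{g}_{i*},b_*/\C).$$
The type $q_i$ is invariant under $\aut(\C/F_i)$, and the cocycle identity gives
\begin{equation}\label{translate}
q_0=\mathbf{g}_{01}\cdot q_1.
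\end{equation}
By Theorem \ref{generation} we have $\C(\mathbf{g}_{0*},b_*)=\C F_{0*}$. Since $F_{0*}\ind_{F_0}\C$, Corollary \ref{stable} applied in $\C^*$ shows that $q_0$ is closed.

For a finite set $\Phi$ of monomials of $\C\{Z,X\}$, let $P_\Phi$ be the $\C$-span of $\Gamma\cdot\Phi$. It involves finitely many of the matrices in $Z$ and finitely many variables from $X$, and $\Gamma$ acts on these through a matrix group. The space $P_\Phi$ is finite-dimensional by Remark \ref{locfin}, and it is invariant under $\Gamma$ and under $\aut(\C)$. Let $o_\Phi$ be the $\Gamma$-orbit of the linear system $I(q_0)\cap P_\Phi$.

By \eqref{translate}, $o_\Phi$ is also the orbit of $I(q_1)\cap P_\Phi$. So $o_\Phi\in\dcl(F_0)\cap\dcl(F_1)$, and since $F_0\ind_EF_1$ we get $o_\Phi\in E$.

Suppose that $\sigma\in\aut(\C)$ fixes every $o_\Phi$. Then for each $\Phi$ some $h\in\Gamma$ satisfies
$$h\cdot\bigl(I(q_0)\cap P_\Phi\bigr)=\sigma\bigl(I(q_0)\cap P_\Phi\bigr).$$
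This is a definable condition on finitely many coordinates of $h$. For $\Phi'\subseteq\Phi$ it implies the condition for $\Phi'$, as we see by intersecting both sides with $P_{\Phi'}$. By saturation, a single $h$ satisfies all these conditions. The spaces $P_\Phi$ exhaust $\C\{Z,X\}$, so $I(h\cdot q_0)=I(\sigma q_0)$. By Remark \ref{closed types} we have $h\cdot q_0=\sigma q_0$.

Write $e=f(b_0)$ for a $\emptyset$-definable function $f$. The formula $f(X)=e$ belongs to $q_0$, and so to $h\cdot q_0$, since $h$ does not move $X$. The formula $f(X)=\sigma(e)$ belongs to $\sigma q_0$. Therefore $\sigma(e)=e$.

We have shown that $e$ is definable over the set of all $o_\Phi$, hence over finitely many of them. As $o_{\Phi'}\in\dcl(o_\Phi)$ for $\Phi'\subseteq\Phi$, it is definable over one of them.
\end{proof}

Together with Proposition \ref{reduction}, this gives our main result.

\begin{theorem}\label{main}
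Let $T$ be a complete theory of infinite $\be$-fields of positive characteristic which eliminates quantifiers in $\mathcal{L}^\lambda_\be$. Then every imaginary of $T$ is interdefinable, without parameters, with an element of an orbit sort. In particular, $T$ eliminates imaginaries after adding the sorts $\mathbf{S}_{n,d}$.
\end{theorem}
\begin{proof}
Given $e$, take $o$ from Proposition \ref{weak}. Its conjugates over $e$ form a finite set of $G$-orbits, which is definable over $e$. A $\emptyset$-definable function sending $o$ to $e$ sends each conjugate to $e$, so this finite set is interdefinable with $e$. Now apply Proposition \ref{reduction}.
\end{proof}

By compactness the coding is uniform: every $\emptyset$-definable equivalence relation is the kernel of a $\emptyset$-definable map into a finite disjoint union of orbit sorts.

\begin{remark}
The closest earlier result that we know is Pillay's theorem \cite{PillayPairs} on proper pairs $(K,P)$ of algebraically closed fields. There an imaginary is described, up to interalgebraicity, by an orbit of the $P$-points of an algebraic group. The plan of finding a group in the relations between independent representatives of an imaginary comes from that paper, where it is carried out with the group configuration theorem. Here Theorem \ref{generation} takes the place of the group configuration. This is why only linear groups occur and why we obtain interdefinability.
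\end{remark}

\section{Applications}\label{sec: apl}

\subsection{\texorpdfstring{Theories of $\be$-fields}{Theories of B-fields}}
Suppose that the Frobenius map vanishes on $\ker\pi$, let $\varphi$ be an iterativity condition in the sense of \cite{Gog}, and suppose that the model companion $\be_\varphi\mathrm{CF}$ exists. By \cite[Theorem 6.11]{Gog}, it eliminates quantifiers in $\mathcal{L}_\be$ expanded by the $p$-th root function. So its completions satisfy Assumption \ref{ass}.

\begin{cor}
Every completion of such a theory $\be_\varphi\mathrm{CF}$ eliminates imaginaries in the orbit sorts. This applies in particular to:
\begin{enumerate}
\item the theory $\dcf_p$ (see \cite{Wood}),
\item the theory $\dcf_{p,m}$ with $m$ commuting derivations (see \cite{Pierce}),
\item existentially closed fields with a derivation of the Frobenius map (see \cite{Kow}),
\item the model companions for free local operators in positive characteristic (see \cite{BHKK} and \cite{GK}).
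\end{enumerate}
\end{cor}

\begin{remark}
Theorem \ref{main} also covers fields which are existentially closed only in separable extensions. Ino and Le\'on S\'anchez prove in \cite{SDCF} that the complete theories of separably differentially closed fields eliminate quantifiers after adding the $\lambda$-functions restricted to the constants. So these theories eliminate imaginaries in the orbit sorts as well.
\end{remark}

\subsection{Separably closed fields}
Let $T=\scf_{p,\nu}$ in the language of rings, where $\nu\leqslant\infty$ is the imperfection degree. Assumption \ref{ass} holds by \cite{Delon} (for finite $\nu$, one first extends an isomorphism between closed subfields to a $p$-basis of $\C$). Let $\mathbf{A}_n$ be the sort of isomorphism classes $[A]$ of commutative $\C$-algebras $A$ of dimension $n$, that is of multiplication tables modulo change of basis.

\begin{theorem}\label{algebras}
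Every imaginary of $\scf_{p,\nu}$ is interdefinable, without parameters, with the isomorphism class of a finite-dimensional local commutative $\C$-algebra. In particular, $\scf_{p,\infty}$ eliminates imaginaries after adding the sorts $\mathbf{A}_n$.
\end{theorem}
\begin{proof}
By Theorem \ref{main} it is enough to treat the $\GL_n(\C)$-orbit of a linear system $V\subseteq\C[X_1,\dotsc,X_n]$. By Proposition \ref{reduction} we may assume that $n\geqslant2$. Let $d\geqslant3$ bound the degrees in $V$. Take new variables $Y,U_1,U_2$ and put
$$V^{\mathrm h}=\{Y^df(X/Y):f\in V\},\qquad Q=\langle U_1^2,\,U_1U_2,\,U_2^2,\,U_1X_1,\dotsc,U_1X_n,\,U_2Y\rangle.$$
Let $I_V$ be the ideal generated by $Q$, $V^{\mathrm h}$ and all monomials of degree $d+1$, and let $A_V=\C[X,Y,U_1,U_2]/I_V$. This construction commutes with $\aut(\C)$, and systems in the same orbit give isomorphic algebras. It remains to prove the converse.

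Suppose that $A_V\cong A_W$. Both algebras are graded and generated in degree one, so they coincide with the graded algebras associated to their maximal ideals. Hence there is a linear substitution $h$ taking $I_V$ to $I_W$. It preserves $Q$, the quadratic part of both ideals. The linear forms whose square lies in $Q$ are those in $N=\langle U_1,U_2\rangle$. So $h$ preserves $N$ and induces a substitution $\bar h$ of $(X,Y)$, which takes $V^{\mathrm h}$ to $W^{\mathrm h}$.

A linear form $\ell$ satisfies $u\ell\in Q$ for some nonzero $u\in N$ if and only if its class modulo $N$ lies in $\langle X\rangle\cup\C Y$. So $\bar h$ preserves this union, and since $n\geqslant2$ it preserves $\langle X\rangle$ and $\C Y$ separately. Scalars act trivially on spaces of homogeneous polynomials, so we may assume that $\bar h$ fixes $Y$. Then $\bar h$ takes $V$ to $W$.
\end{proof}

We can separate the part of an imaginary which is seen by field elements from the rest.

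\begin{lemma}\label{form}
Let $A$ be a finite-dimensional $\C$-algebra and let $C=\acl([A])\cap\C$. There is a $C$-algebra $A_0$ which becomes isomorphic to $A$ over $\C^{\alg}$.
\end{lemma}
\begin{proof}
Let $c$ be a multiplication table of $A$, let $n=\dim A$, and let $O$ be the Zariski closure of $\GL_n(\C)\cdot c$. The ideal of $O$ is invariant under $\aut(\C/[A])$, so $O$ is defined over $C$. It has a dense set of $\C$-points, so it is geometrically reduced. As $C$ is separably closed, $O(C)$ is dense in $O$. Finally $\GL_n(\C)$ is dense in $\GL_n(\C^{\alg})$, so the orbit $\GL_n(\C^{\alg})\cdot c$ is open in $O$. It therefore contains a $C$-point.
\end{proof}

The twisted forms of $A_0$ over $\C$ are classified by the torsors under its automorphism group scheme. So Theorem \ref{algebras} and Lemma \ref{form} give the following.

\begin{cor}
Let $e$ be an imaginary of $\scf_{p,\nu}$ and let $C=\acl(e)\cap\C$. There is an affine group scheme $G$ of finite type over $C$ such that $e$ is interdefinable over $C$ with an element of $H^1_{\mathrm{fppf}}(\C,G)$.
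\end{cor}

For example, $G=\alpha_p$ gives $\C/\C^p$ and $G=\mu_p$ gives $\C^\times/(\C^\times)^p$. Torsors under smooth groups are trivial over $\C$. So non-smooth affine group schemes are the only reason why $\scf_{p,\infty}$ fails to eliminate imaginaries.

\subsection{Finitely many sorts are not enough}
The dimension of the algebras in Theorem \ref{algebras} cannot be bounded, even if we only ask for interalgebraicity. The theorem itself allows us to rule out every other finite list of sorts as well.

\begin{theorem}
For any finite set of sorts of $\scf_{p,\infty}^{\mathrm{eq}}$ there is an imaginary $e\notin\acl(\emptyset)$ such that every element of these sorts lying in $\acl(e)$ lies in $\acl(\emptyset)$.
\end{theorem}
\begin{proof}
By Theorem \ref{algebras} and compactness, there is $N$ such that each element of the given sorts is interdefinable with the class of an algebra of dimension at most $N$. By compactness again, there is $d$ such that two algebras of dimension at most $N$ which are isomorphic over $\C^{\alg}$ are isomorphic over an extension of $\C$ of degree at most $d$. Take a $p$-independent tuple $a$ of length $n$, where $p^n>d$. Let $e$ be the code of the definable field $K=\C^p(a)$, and put $k_0=\Fp^{\alg}$.

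By quantifier elimination, finite $p$-independent tuples of equal length are conjugate over $k_0$. Hence $e\notin\acl(\emptyset)$, and the group $\Sigma=\aut(\C/k_0e)$ is transitive on $K\setminus\C^p$ and on $\C\setminus K$. Let $c$ be an $n$-tuple algebraically independent over $k_0(a)$ and put $a'=(a_i+c_i^p)_i$. Then $K=\C^p(a')$. The field elements in the algebraic closure of a closed subfield form its separable closure (see \cite{Delon}), so
$$\acl(e)\cap\C\subseteq k_0(a)^{\mathrm{sep}}\cap k_0(a')^{\mathrm{sep}}=k_0.$$

Let $[A]\in\acl(e)$ with $\dim A\leqslant N$. By Lemma \ref{form}, $A$ is a twisted form of a $k_0$-algebra $A_0$. It suffices to show that this form is trivial. Let $G$ be the automorphism group scheme of $A_0$, and let $P$ be the $G$-torsor over $\C$ of isomorphisms from $A_0$ to $A$. As $k_0$ is perfect, $G_{\mathrm{red}}$ is a smooth subgroup, and $P/G_{\mathrm{red}}$ is a finite $\C$-scheme with one point. Let $\C'\subseteq\C^{\alg}$ be its residue field. The map $P\to P/G_{\mathrm{red}}$ is smooth and surjective, so it is surjective on points with values in separably closed fields. Thus $\C'$ is the least algebraic extension of $\C$ over which $A_0$ and $A$ are isomorphic. In particular $[\C':\C]\leqslant d$, and $\C'$ has finitely many conjugates under $\Sigma$.

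Suppose that $\C'\neq\C$. Let $q$ be the least power of $p$ with $(\C')^q\subseteq\C$, and let $U$ be the compositum of $\C^p$ and $(\C')^q$. Then $\C^p\subsetneq U\subseteq\C$ and $[U:\C^p]\leqslant d$, and $U$ has finitely many conjugates under $\Sigma$. Apply transitivity to an element of $U\setminus\C^p$. We find that either $K$ is covered by $\C^p$ and the conjugates of $U$, or $\C$ is covered by $K$ and the conjugates of $U$. Both are impossible, because a vector space over the infinite field $\C^p$ is not covered by finitely many spaces of smaller dimension.
\end{proof}

\subsection{Interpretable fields}
Messmer described in \cite{Messmer} the fields interpretable in separably closed fields of finite imperfection degree, where imaginaries can be eliminated. We finish by treating $\scf_{p,\infty}$ and $\dcf_p$. This uses the spaces $D_F$ rather than the orbit sorts.

In this subsection $T$ is one of these two theories. For $A\subseteq\C^{\mathrm{eq}}$ we put $A^\circ=\dcl(A)\cap\C$. In both theories a closed subfield $F$ satisfies $F^\circ=F$ (see \cite{Delon} and \cite{KLM}). We freely use generic types of stable groups, as in \cite{PoizatGroups}. We also use the following observation.

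\begin{remark}\label{real disjoint}
Let $b$ be a tuple from $\C$ with $\tp(b/A)$ stationary. The ideal of ordinary polynomials of its global non-forking extension is $A$-invariant, so it is defined over $A^\circ$. Hence if $F\supseteq A^\circ$ is a field and $b\ind_AF$, then $A^\circ(b)$ and $F$ are linearly disjoint over $A^\circ$.
\end{remark}

The main point is that a field cannot be invisible to the elements of $\C$, as the group $\C/\C^p$ is in $\scf_{p,\infty}$.

\begin{lemma}\label{real part}
Let $\mathbb{K}$ be an infinite interpretable field. There is a model $M$ over which $\mathbb{K}$ is defined, such that $(Mx)^\circ\neq M$ for $x\in\mathbb{K}$ generic over $M$.
\end{lemma}
\begin{proof}
Suppose not, and let $\mathbb{K}$ be defined over $M$. We claim first that $\acl(Mab)\cap\C=M$ for independent generics $a,b$ over $M$. Finite sets of field elements are coded by polynomials, and $M$ is relatively algebraically closed in $\C$. So $\acl(Ma)\cap\C=M$, and it suffices to consider $c\in(Mab)^\circ$. Take a model $N$ containing $Ma$ with $N\ind_Mb$. Then $c\in(Nb)^\circ=N$ and $c\ind_{Ma}N$, so $c\in\acl(Ma)\cap\C=M$.

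Let $x,z$ be independent generics over $M$, and let $F$ be a model containing $Mxz$. For $a$ generic over $F$, let $\ell=(a,z-ax)$ be the line through $(x,z)$ with slope $a$. Its two coordinates are independent generics over $M$. Take a model $N$ containing $M\ell$ with $N\ind_{M\ell}F$, and put
$$W_a=D_F\cap D_N.$$

\textit{We have $W_a\neq D_M$.} By the claim and Remark \ref{real disjoint}, applied over $\acl(M\ell)$, the fields $F$ and $N$ are linearly disjoint over $M$. If $W_a=D_M$, then Lemma \ref{disjoint} gives $N\ind_MF$. This is absurd, as the generic point $(x,z)$ lies on $\ell$.

\textit{The space $W_a$ does not depend on $N$.} Let $N_1$ be a model containing $M\ell$ with $N_1\ind_{M\ell}FN$. Then $F\ind_{N_1}N$ and $F\ind_NN_1$. By Corollary \ref{stable} we get $D_F\cap D_N\subseteq D_{N_1}$ and $D_F\cap D_{N_1}\subseteq D_N$, so $N$ and $N_1$ give the same space. Any two choices of $N$ can be compared with a common $N_1$.

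It follows that the subspace $W_a$ of $D_F=\C\otimes_F\Omega_F$ is invariant under $\aut(\C/Fa)$. So it is defined over $(Fa)^\circ=F$, and $W_{a'}=W_a$ for $a'$ generic over $Fa$. The corresponding lines $\ell,\ell'$ are independent over $M$, because $(x,z)\mapsto(z-ax,z-a'x)$ is an automorphism of the group $\mathbb{K}^2$. Choose models $N$ and $N'$ containing $M\ell$ and $M\ell'$ respectively, with $N\ind_{M\ell}F\ell'$ and $N'\ind_{M\ell'}FN$. Then $N\ind_MN'$, so $W_a\subseteq D_N\cap D_{N'}=D_M$. This is a contradiction.
\end{proof}

\begin{lemma}\label{product}
If $M$ is a model and $u\ind_Mv$ are imaginaries, then $(Muv)^\circ=(Mu)^\circ(Mv)^\circ$.
\end{lemma}
\begin{proof}
Put $P=(Mu)^\circ$ and $P'=(Mv)^\circ$, and let $c\in(Muv)^\circ$. Take models $F$ and $F'$ containing $Mu$ and $Mv$ respectively, with $F\ind_MF'$. The field $FF'$ is closed, so $c\in FF'$. The type $\tp(cF'/Mu)$ is stationary and $cF'\ind_{Mu}F$. By Remark \ref{real disjoint}, $PF'(c)$ is linearly disjoint from $F$ over $P$, hence from $FF'$ over $PF'$. So $c\in PF'$, and symmetrically $c\in FP'$. As $F$ and $F'$ are linearly disjoint over $M$, we have $PF'\cap FP'=PP'$.
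\end{proof}

The rest follows the familiar pattern of \cite{PillayGroups}. We need the group chunk theorem of Weil and Hrushovski for infinite tuples (see \cite{HrUni} and \cite{PillayGroups}).

\begin{fact}\label{chunk}
Work in the theory of algebraically closed fields, over an algebraically closed base field. Let $\mathfrak{p}$ be a complete type, possibly in infinitely many variables, and let $*$ be a coordinatewise definable operation on independent pairs of its realizations. Suppose that for independent realizations $a,b,c$:
\begin{enumerate}
\item $a*b$ realizes $\mathfrak{p}$,
\item any two of $a,b,a*b$ are independent and the third is definable over them,
\item $(a*b)*c=a*(b*c)$.
\end{enumerate}
Then there is a coordinatewise definable bijection from $\mathfrak{p}$ to the generic type of an inverse limit of connected algebraic groups, which carries $*$ to the group law.
\end{fact}

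\begin{theorem}
Every infinite field interpretable in $\scf_{p,\infty}$ or in $\dcf_p$ is definably isomorphic to a field $K$ with $\C^{p^n}\subseteq K\subseteq\C$ for some $n$.
\end{theorem}
\begin{proof}
Let $\mathbb{K}$ and $M$ be as in Lemma \ref{real part}. The group $G=\mathbb{K}\rtimes\mathbb{K}^\times$ is connected and has trivial centre, and each of its nontrivial normal subgroups contains the group $\mathbb{K}$ of translations. For generic $u\in G$, let $\mathbf{c}(u)$ enumerate $(Mu)^\circ$ by a fixed family of $M$-definable functions. By Corollary \ref{stable} and Lemma \ref{product}, the rule $\mathbf{c}(u)*\mathbf{c}(v)=\mathbf{c}(uv)$ satisfies the hypotheses of Fact \ref{chunk} over $M^{\alg}$. We get a generically multiplicative map $\phi$ from the generic type of $G$ to an inverse limit of connected algebraic groups. It extends to a homomorphism on $G$ by the formula
\begin{equation}\label{extend}
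\phi(u)=\phi(uv)\phi(v)^{-1},\qquad v\text{ generic over }Mu.
\end{equation}

Let $u\in G$ be generic and let $t$ be a translation generic over $Mu$. The translation parts of $u$ and $tu$ are independent generics of $\mathbb{K}$, so $\mathbf{c}(tu)\neq\mathbf{c}(u)$ by Lemma \ref{real part}. Thus $\phi(t)\neq1$. So some component of $\phi$ is nontrivial on the translations, and it embeds $G$ as a dense subgroup of a connected algebraic group $\mathcal{G}$. Then $G$ also embeds in the quotient of $\mathcal{G}$ by its centre. This quotient is solvable, and it is linear by \cite{Ros}. By the Lie--Kolchin theorem we obtain a faithful upper triangular representation $\rho$ of $G$ over $\C^{\alg}$. After composing with a power of the Frobenius map, $\rho$ is given on the generic type by a definable function with values in $\C$. By \eqref{extend} and the definability of the generic type, $\rho$ is then definable on $G$, with values in $\C$.

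Translations are commutators, so their images are unipotent. Among the entries $(i,j)$ with $i<j$ which do not vanish identically on the translations, take one with $j-i$ minimal. It is a nonzero additive map $\alpha\colon\mathbb{K}\to\C$, and $\alpha(ax)=\chi(a)\alpha(x)$ for $a\in\mathbb{K}^\times$, where $\chi(a)=\rho(a)_{ii}/\rho(a)_{jj}$. If $\alpha(x_0)\neq0$, then $a\mapsto\alpha(ax_0)/\alpha(x_0)$ is both additive and multiplicative. It is a definable isomorphism onto a subfield $K\subseteq\C$.

Let $K$ be defined over a model $N$, and put $\C^{p^\infty}=\bigcap_n\C^{p^n}$. By saturation $\bigcap_nK^{p^n}$ is not contained in $N$, so $K$ meets $\C^{p^\infty}\setminus N$. Every $c\in\C^{p^\infty}\setminus N$ is transcendental over $N$, its $p$-power roots are constants (in the case of $\dcf_p$), and they generate a closed subfield over $N$. So all such $c$ have the same type over $N$. Hence $\C^{p^\infty}\subseteq K$, and by compactness $\C^{p^n}\subseteq K$ for some $n$.
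\end{proof}

\end{document}
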